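# AN OVERCLOSURE LIMIT FOR ANY NUMBER OF AXIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The cosmological limit on the Peccei-Quinn scale is relaxed if the QCD axion mixes with other axions, if its mass turns on earlier than expected, or if entropy is produced before nucleosynthesis. These loopholes have been studied one model at a time. I prove a lower bound on the misalignment density that holds for all of them together. It applies to any number of axions with anharmonic potentials, provided that the potentials grow with time, no potential barrier is crossed, and the cosmic pressure is positive and falling. For a total gluon coupling $1/F$ and an initial angle $\Theta_i$, the observed dark matter density requires $F|\Theta_i|\lesssim 3\times10^{14}$ GeV if the expansion is standard below 400 MeV and $F\lesssim4\times10^{14}$ GeV. It requires $F|\Theta_i|\lesssim 3\times10^{15}$ GeV if the expansion is standard only below 4 MeV. The bound is exact in a matter-dominated era and optimal to about a factor of 3 in $F$ in a radiation-dominated one.

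---

## I. INTRODUCTION

Stellar cooling and the cosmic mass density confine the axion to a finite range of masses, estimated in Raffelt's review [1] as $10^{-5}$ to $10^{-2}$ eV. The lower end goes back to the misalignment mechanism [2]. For one axion in the standard cosmology this mechanism is now understood accurately [3,4], and an initial angle of order unity requires $f_a\lesssim10^{12}$ GeV.

As a general limit this number is much less secure. Ref. 1 already noted its dependence on the temperature-dependent axion mass and on late entropy production. The first issue has been addressed on the lattice [4] and by varying the susceptibility [5]. The second allows $f_a$ of order $10^{15}$ GeV [6], and several families of expansion histories have been surveyed [7].

A further loophole is mixing. A level crossing can convert QCD axions into lighter ones [8], and the relic density then drops by the ratio of the masses [9]. Kitajima and Takahashi, whose work is closest to mine, noted that this suppression must have a limit and left its maximum open [9]. Later studies treat particular mass matrices, usually with two fields, by numerical or adiabatic methods [10]. I know of no limit that holds for an arbitrary axion sector, nor one that combines mixing with a nonstandard expansion.

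Such a limit is derived here, without an adiabatic or harmonic approximation. Once the QCD mass exceeds the expansion rate, the axions are committed to a definite minimum of comoving energy, however they later share it. The result extends the overclosure argument to a far larger class of theories. It does not narrow the window for a single axion in the standard cosmology, where the usual calculation is stronger, and it does not treat axion strings.

## II. STELLAR LIMITS

Let $\phi$ be a vector of $N$ canonically normalized axion fields. One combination couples to gluons,

$$\Theta=u\cdot\phi/F,\qquad |u|=1, \tag{1}$$

which defines $F$. I write $m^2(T)=\chi(T)/F^2$, where $\chi$ is the topological susceptibility, and $m_a=m(0)=5.7\,\mu\text{eV}\,(10^{12}\,\text{GeV}/F)$. For $N=1$ these are the usual decay constant and mass.

A mass eigenstate $e_j$ couples to gluons with strength $u\cdot e_j/F$, and the squares of these couplings add up to $1/F^2$ (see Ref. 11). Suppose that all eigenstates are light compared with stellar temperatures and reach matter only through $\Theta$. A star then loses energy exactly as it would to one hadronic axion with $f_a=F$.

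The known limits therefore carry over. They are $m_a\lesssim12$ meV, or $F\gtrsim5\times10^8$ GeV, from bremsstrahlung in SN 1987A [12], and $m_a\lesssim16$ meV from neutron-star cooling [13]. Including the $\Delta$ resonance strengthens the former [14]. Only the cosmological side of the window needs a new argument.

## III. COSMOLOGICAL LIMITS

I consider homogeneous fields in a prescribed flat, expanding background with scale factor $R$, expansion rate $H$, total pressure $P$, and $w=P/\rho_{\rm tot}$. They obey $\ddot\phi+3H\dot\phi+\partial V/\partial\phi=0$, and their energy density is $\rho_a=\frac12|\dot\phi|^2+V$. Three assumptions are made for $t\ge t_0$.

(a) The potential is

$$V=\sum_\alpha\chi_\alpha(t)\,(1-\cos\Theta_\alpha),\qquad \Theta_\alpha=n_\alpha\cdot\phi, \tag{2}$$

where every $\chi_\alpha\ge0$ is nondecreasing in time. The term $\alpha=0$ is that of QCD, with $\chi_0=\chi$ and $n_0=u/F$. The number of terms, their sizes and the vectors $n_\alpha$ are otherwise arbitrary. For small angles this includes every positive semidefinite constant mass matrix added to the QCD term.

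(b) The fields are at rest at $t_0$, with $\Theta=\Theta_i$ and any values of the other angles. No barrier is crossed, that is, $|\Theta_\alpha|\le\Theta_{\max}\le\pi$ throughout. For a single axion with only the QCD term this is automatic, because $\dot\Theta^2/2m^2+1-\cos\Theta$ cannot increase.

(c) The pressure is positive and falls at least at the rate

$$\dot P\le-2wHP. \tag{3}$$

This holds for radiation ($\dot P=-4HP$), for kination ($-6HP$), and while a decaying modulus dominates ($-\frac32HP$ or faster). For a thermal plasma with $w\le\frac13$ it is enough that $c_s^2\ge\frac1{18}$, which the QCD crossover satisfies comfortably [4].

Now let $t_*\ge t_0$ be any time at which $m\ge\frac32H$ and $w\le\frac13$, and mark quantities at that time with a star. The result is that at late times

$$\boxed{\;\rho_aR^3\;\ge\;\tfrac98\,C\;F^2\Theta_i^2\,H_*^2R_*^3\;},\qquad C=\left[\frac{1-\zeta w_*/8}{\sqrt{1+w_*}}-\frac{\sqrt{w_*}}{2}\right]^2. \tag{4}$$

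"Late" means that all nonzero axion masses are large compared with $H$; Eq. (18) gives the correction at finite times. The parameter $\zeta$, defined in Eq. (8), measures the anharmonicity. It vanishes for small angles and never exceeds $\pi^2/4$. Thus $C\to1$ in a matter era. In a radiation era $C=\frac13$ for small angles, and $C\ge0.238$ for all angles.

To compare with observations, suppose that from $t_*$ on the universe has its standard content and conserves entropy. Then $\rho_{\rm tot}/s=T_*/(1+w_*)$ at $t_*$. Since $C/(1+w_*)$ decreases with $w_*$, Eq. (4) gives

$$\frac{\rho_a}{s}\ge0.067\;T_*\left(\frac{F\Theta_i}{M_{\rm Pl}}\right)^2, \tag{5}$$

with $M_{\rm Pl}=2.435\times10^{18}$ GeV. The measured dark matter density [15] corresponds to $\rho/s=0.437$ eV. If the axions are stable and their nonzero masses are well above the expansion rate at recombination, it follows that

$$F|\Theta_i|\le2.0\times10^{14}\ \text{GeV}\;\left(\frac{1\ \text{GeV}}{T_*}\right)^{1/2}. \tag{6}$$

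The value of $\chi$ enters only through the condition $F\le2\sqrt{\chi(T_*)}/3H_*$. Table 1 shows three choices of $T_*$.

| $T_*$ | $\chi^{1/4}(T_*)$ | Applies for $F$ up to | Upper limit on $F\lvert\Theta_i\rvert$ | Lower limit on $m_a/\lvert\Theta_i\rvert$ |
|---|---|---|---|---|
| 400 MeV | about 10 MeV | $4\times10^{14}$ GeV | $3.1\times10^{14}$ GeV | $1.8\times10^{-8}$ eV |
| 100 MeV | about 75 MeV | $6\times10^{17}$ GeV | $6.2\times10^{14}$ GeV | $9\times10^{-9}$ eV |
| 4 MeV | 75.6 MeV | beyond $M_{\rm Pl}$ | $3.1\times10^{15}$ GeV | $1.8\times10^{-9}$ eV |

*Table 1: Limits for an expansion that is standard below $T_*$. The susceptibility and the effective numbers of degrees of freedom (about 58, 18 and 11) follow Ref. 4.*

The last two rows need no value of $\chi$ at high temperature, so they do not depend on the dilute instanton gas. The last row assumes about as much standard expansion as nucleosynthesis and neutrino thermalization require [16]. A scale $F=10^{16}$ GeV thus needs $|\Theta_i|\lesssim0.06$ in the standard cosmology, and $|\Theta_i|\lesssim0.3$ after any earlier history that obeys (c). No choice of additional axions satisfying (a) and (b) can avoid this.

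## IV. EVOLUTION OF THE AXION FIELDS

The proof uses a function $L(t)$ that tends to $2\rho_aR^3$, never decreases after $t_*$, and can lose only a limited fraction of its value before $t_*$. For one harmonic field after $t_*$ it reduces to $m^2$ times the function used in Sonin's theorem on the maxima of oscillating solutions [17]. The new steps are its extension to noncommuting mass matrices and anharmonic forces, and its connection to the initial angle.

**Comoving variables.** Put $A=R^{3/2}$, $b=\dot A/A=\frac32H$, and $\psi=A\phi$. The Friedmann equations give

$$\ddot A=-qA,\qquad q=wb^2=\frac{3P}{4M_{\rm Pl}^2},$$

so $q$ is positive and decreasing. Define $U(\psi,t)=A^2V(\psi/A,t)$ and let $\nabla=\partial/\partial\psi$. Then

$$\ddot\psi+q\psi+\nabla U=0,\qquad \partial_tU\ge bD,\qquad D=A^2\sum_\alpha\chi_\alpha\,d(\Theta_\alpha), \tag{7}$$

where $d(\Theta)=2-2\cos\Theta-\Theta\sin\Theta$. The inequality uses $\dot\chi_\alpha\ge0$. By (b), both $U$ and $\psi\cdot\nabla U$ are nonnegative.

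The anharmonic force is controlled by

$$(\Theta-\sin\Theta)^2\le\zeta\,d(\Theta)\quad\text{for }|\Theta|\le\Theta_{\max},\qquad \zeta\equiv\frac{(\Theta_{\max}-\sin\Theta_{\max})^2}{d(\Theta_{\max})}\le\frac{\pi^2}{4}. \tag{8}$$

To prove this, recall that a ratio $f/g$ with $f(0)=g(0)=0$ and $g'>0$ increases if $f'/g'$ does. On $(0,\pi)$ the ratio $(\Theta-\sin\Theta)/(\sin\Theta-\Theta\cos\Theta)$ therefore increases, because $\tan(\Theta/2)/\Theta$ does. Multiplying it by $2(1-\cos\Theta)$ gives $f'/g'$ for $f=(\Theta-\sin\Theta)^2$ and $g=d$. Hence $f/d$ increases from $0$ to $\pi^2/4$.

**The function $L$.** The mass matrix is $K=\sum_\alpha\chi_\alpha n_\alpha n_\alpha^T$. Introduce

$$\hat K=K+\max(b_*^2-m^2,0)\,uu^T,\qquad y^2=\min(q,q_*),\qquad B=\hat K(\hat K+y^2)^{-1}. \tag{9}$$

The matrix $\hat K$ is nondecreasing in time, and it satisfies $\hat K\ge K$ and $\hat K\ge b_*^2uu^T$. For $t\ge t_*$ one has $\hat K=K$ and $y^2=q$. For $t\le t_*$ one has the constant $y^2=w_*b_*^2$.

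Let $k(t)$ solve

$$\ddot k=(y^2-q)k,\qquad k(t_*)=1,\quad\dot k(t_*)=0. \tag{10}$$

Then $k=1$ after $t_*$. The ratio $\kappa=k/A$ obeys $\frac{d}{dt}(A^2\dot\kappa)=y^2A^2\kappa$, with $\kappa>0$ and $\dot\kappa<0$ at $t_*$, so it is positive at all earlier times. Equation (10) then shows that $k$ is concave before $t_*$. Hence $0<k\le1$ and $\dot k\ge0$ throughout.

Finally, define

$$W=k\dot\psi-\dot k\psi,\qquad L=W^TBW+2k^2U, \tag{11}$$

together with $X=u\cdot\psi$, $z=(\hat K+y^2)^{-1}W$, and $Z^2=z^T\hat Kz$. Note that $y^2Z^2\le W^TBW\le L$.

**Its time derivative.** Equations (7) and (10) give $\dot W=-k(\nabla U+y^2\psi)$. Write $\nabla U=\hat K\psi-\delta_1-\delta_2$, where

$$\delta_1=\max(b_*^2-m^2,0)\,Xu,\qquad \delta_2=A\sum_\alpha\chi_\alpha n_\alpha(\Theta_\alpha-\sin\Theta_\alpha).$$

Use $B(\hat K+y^2)=\hat K$ and $1-B=y^2(\hat K+y^2)^{-1}$. The terms containing $\dot\psi\cdot\nabla U$ cancel, leaving

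$$\dot L=W^T\dot BW+2k\dot k\,(2U+\psi\cdot\nabla U)+2k^2\partial_tU-2ky^2\,z\cdot(\delta_1+\delta_2). \tag{12}$$

The second term is nonnegative. Differentiating the inverse matrix gives for the first term

$$W^T\dot BW=y^2\,z^T\frac{d\hat K}{dt}\,z-\frac{dy^2}{dt}\,Z^2\;\ge\;-\frac{dy^2}{dt}\,Z^2 .$$

This step does not require $\hat K$ to commute with its derivative, which is why level crossings need no separate treatment.

The Cauchy-Schwarz inequality and Eq. (8) give $(z\cdot\delta_2)^2\le\zeta DZ^2$. Therefore

$$2ky^2|z\cdot\delta_2|\le2k^2bD+\frac{\zeta y^4Z^2}{2b},$$

and the first term on the right is absorbed by $2k^2\partial_tU$. Altogether,

$$\dot L\ge\left(-\frac{dy^2}{dt}-\frac{\zeta y^4}{2b}\right)Z^2-2ky^2|z\cdot\delta_1|. \tag{13}$$

An upward jump of some $\chi_\alpha$ is also allowed, since it can only raise $B$ and $U$.

**After $t_*$.** Here $\delta_1=0$, and the bracket in Eq. (13) equals $q\,(-\dot P/P-\frac34\zeta wH)$. This is positive by Eq. (3), because $\frac34\zeta\le3\pi^2/16<2$. Thus

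$$L(t)\ge L(t_*)\qquad\text{for }t\ge t_*. \tag{14}$$

**Before $t_*$.** Here $y$ is constant. From $\hat K\ge b_*^2uu^T$ one has $|u\cdot z|\le Z/b_*$, so $|z\cdot\delta_1|\le b_*|X|Z$. With $yZ\le\sqrt L$ and $k\le1$, Eq. (13) becomes

$$\frac{d\sqrt L}{dt}\ge-\frac{\zeta y^2}{4b}\sqrt L-yb_*|X|. \tag{15}$$

Let $S$ be the maximum of $\sqrt L$ on $[t_0,t_*]$, and put $\gamma=\sqrt{1+w_*}$. Inversion reverses the order of positive matrices, so

$$B\ge1-y^2(b_*^2uu^T+y^2)^{-1}=uu^T/\gamma^2 .$$

It follows that $|u\cdot W|\le\gamma S$ on this interval.

To bound $X$, let $\Psi$ be the solution of $\ddot\Psi=(y^2-q)\Psi$ that agrees with $A$ in value and slope at $t_0$. The ratio $\Psi/A$ obeys the same equation as $\kappa$. It starts at 1 with zero slope, so it is nondecreasing. The constant Wronskian $\omega=k\dot\Psi-\dot k\Psi$ therefore satisfies

$$\omega=\dot\Psi(t_*)\ge b_*\Psi(t_*),$$

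which implies $\omega\ge b_*A_*$ and $\Psi/\omega\le A/(b_*A_*)$.

Because the fields start at rest, $W(t_0)=\omega\,\phi(t_0)$. This gives $\omega F|\Theta_i|\le\gamma S$, and hence $|X|\le\gamma S\Psi/\omega$ at $t_0$. The latter inequality persists, since

$$\frac{d}{dt}\frac Xk=\frac{u\cdot W}{k^2},\qquad \frac{d}{dt}\frac\Psi k=\frac{\omega}{k^2}.$$

We have thus found

$$S\ge\frac{b_*A_*F|\Theta_i|}{\gamma},\qquad |X|\le\frac{\gamma SA}{b_*A_*}. \tag{16}$$

Two integrals remain. Since $\ddot A<0$, one has $\dot A\ge b_*A_*$ before $t_*$, so

$$\int_{t_0}^{t_*}A\,dt\le\frac{A_*}{2b_*},\qquad \int_{t_0}^{t_*}\frac{dt}{b}=\int_{t_0}^{t_*}\frac{A}{\dot A}\,dt\le\frac1{2b_*^2}.$$

Integrate Eq. (15) from the time of the maximum to $t_*$, and use Eq. (16). The result is

$$\sqrt{L(t_*)}\ge S\left(1-\frac{\zeta w_*}{8}-\frac{\gamma\sqrt{w_*}}{2}\right)\ge\sqrt C\;b_*A_*F|\Theta_i|. \tag{17}$$

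The bracket is positive for $w_*\le\frac13$.

**The energy density.** For $t\ge t_*$,

$$L=A^2\left[(\dot\phi+b\phi)^TB(\dot\phi+b\phi)+2V\right].$$

Let $\mu$ be the smallest nonzero axion mass. Then $B\le1$ and $B\le K/(\mu^2+q)$. Also $\phi^TK\phi\le\pi^2V/2$, because $1-\cos\Theta\ge2\Theta^2/\pi^2$. The triangle inequality gives

$$L\le2\rho_aR^3\left(1+\frac{\pi b}{2\sqrt{\mu^2+q}}\right)^2. \tag{18}$$

The last factor tends to 1 when $H\ll\mu$. Equations (14), (17) and (18) prove Eq. (4).

## V. REMAINING LOOPHOLES

It is natural to ask how much has been lost in these estimates. The following examples use small angles and $t_0\to0$, and I express the relic density through

$$\rho_aR^3=c\,F^2\Theta_i^2H_*^2R_*^3 .$$

In a matter era, one axion of constant mass has $\Theta=\Theta_i\sin(mt)/mt$. This gives $c=\frac98$, which is Eq. (4) with $w_*\to0$. The bound is therefore saturated. When a modulus dominates at $t_*$, mixing cannot push the density below this familiar single-axion value.

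In a radiation era Eq. (4) gives $c\ge\frac38$. One axion of constant mass has $\Theta=\Theta_i\,j(mt)$, where

$$j(x)=\Gamma(\tfrac54)\,(2/x)^{1/4}J_{1/4}(x).$$

For $m=\frac32H_*$ the large-$x$ form of $j$ gives $c=2\sqrt6\,\Gamma(\frac54)^2/\pi=1.28$. Under my assumptions the limit on $F|\Theta_i|$ thus cannot be improved by more than a factor of 1.9.

For the real QCD axion $c$ is much larger, because the mass grows by a factor $m_a/m(t_*)$ after the oscillations begin. One might hope to retain this factor in a general bound, but that is impossible. Take any continuous, bounded, nondecreasing $\chi(t)$, and choose $t_*$ such that $m(t_*)=3/(4t_*)$. Add a second potential along $u$ that contributes a constant mass $M=x_1/t_*$, where $x_1=2.781$ is the first zero of $j$. Until $t_*$ the total squared mass lies between $M^2$ and $(1+\eta)M^2$, with $\eta=(3/4x_1)^2=0.073$.

By Sturm comparison, the first zero $t_1$ of $\Theta$ obeys $t_*/\sqrt{1+\eta}\le t_1\le t_*$, and before it $0\le\Theta/\Theta_i\le j(Mt)$. Integrating the equation of motion then gives

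$$t_1^{3/2}|\dot\Theta(t_1)|\le(1+\eta)\,t_*^{3/2}M\,|j'(x_1)\,\Theta_i|,\qquad x_1|j'(x_1)|=1.117 .$$

At $t_1$, let the added mass jump to a value $M'\gg m_a$. This does no work, because $\Theta=0$. The later growth of $\chi$ raises the comoving energy by at most a factor $1+m_a^2/M'^2$. As $M'\to\infty$,

$$c\le2\,(1+\eta)^{11/4}\,x_1^2\,j'(x_1)^2<3.1 . \tag{19}$$

The example is tuned and serves only to test the inequality. It shows that for the actual $\chi(T)$, too, the smallest possible $c$ lies between 0.375 and 3.1, a factor of less than 3 in $F|\Theta_i|$. Equation (4) also has the parametric form suggested by Ref. 9, where the lighter mass can be lowered only to about the expansion rate.

Any homogeneous model that exceeds the limits of Table 1 must give up one of the assumptions. It may use a mass that is large early and then decreases [18], a time-dependent decay constant [19], or a transfer of energy to other particles [20]. It may let an axion roll over its barriers [21], or use a potential not of the form (2). Or it may invoke an expansion that violates (c), such as late inflation. Adding more axions, more level crossings, or a longer matter era is not sufficient.

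## VI. SUMMARY

Under assumptions (a)–(c), misalignment leaves at least the energy density of Eq. (4), whatever the number of axions, their mixings, and the way their masses turn on. Together with the known stellar limits for light hadronic axions, this leaves the window

$$5\times10^8\ \text{GeV}\lesssim F\lesssim3\times10^{15}\ \text{GeV}/|\Theta_i|$$

if the expansion is standard below 4 MeV. The upper end is five to ten times lower if it is standard below a few hundred MeV. The maximal suppression of the axion density by mixing, left open in Ref. 9, is thereby bounded for all such models and determined within this class to a factor of about 8 for small angles. A comparable bound for the inhomogeneous fields left by strings and domain walls remains to be found.
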